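\documentclass[onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Heavy quarkonium dissociation with baryonic chemical potential:\\
exact results for the full complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dissociation of quarkonium at finite baryonic chemical potential
($\mu_b$) with the complete medium-modified Cornell potential, using neither its
Coulomb-tail limit nor a short-distance expansion. With the thermal-energy
criterion, the dissociation temperature of every state is shown to decrease
strictly with $\mu_b$. The main result concerns the thermal-width criterion.
Although the string part of the imaginary potential weakens as the Debye mass
grows, we prove that the ratio of the first-order width to the binding energy
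increases strictly for all nodeless states (1S, 1P, 1D, \dots), for every quark
mass, coupling and string tension. Their dissociation temperatures therefore fall
with $\mu_b$ under this criterion too. The restriction to nodeless states cannot
be dropped: the monotonicity fails for the 2P state at small string tension. With
the thermal-energy criterion we also locate the critical Debye mass of the 1S
states within a guaranteed error of $6\%$.
\end{abstract}

\maketitle

\section{Introduction}
Quantum chromodynamics (QCD) predicts that hot or dense hadronic matter turns
into a quark-gluon plasma (QGP). Matsui and Satz~\cite{MS} pointed out that color
screening in this phase weakens the binding of a heavy quark pair, so that
quarkonium yields probe the medium. Laine et al.~\cite{Laine} later found that
the in-medium potential has an imaginary part, which gives each state a thermal
width $\Gamma$. Two dissociation criteria are in common use~\cite{MP}. One
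compares the binding energy $E$ with the thermal energy, and the other compares
it with $\Gamma$.

Agotiya, Chandra and Patra~\cite{ACP} screened both terms of the Cornell
potential with the dielectric function of the plasma. The corresponding imaginary
part was obtained in~\cite{TKP,THM}, and Kakade and Patra~\cite{KP} introduced a
baryonic chemical potential ($\mu_b$). Solanki, Lal and Agotiya~\cite{SLA}
combined this potential with a quasi-particle Debye mass. They replaced the
potential by its Coulomb tail and found, at three values of $\mu_b$, that the
dissociation temperature ($T_D$) of the 1S and 2S states decreases. The width
criterion was applied in~\cite{SA}, with a Coulomb wave function and a
short-distance expansion.

Other studies have used numerical solutions. Tong and Chen~\cite{TC} evolved
charmonium wave packets at large $\mu_b$. Nilima et al.~\cite{Nilima} solved the
Schr\"odinger equation for a related potential, evaluated the width to first
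order, and found a mild decrease of $T_D$ over three values of the chemical
potential. Haque~\cite{Haque} computed complex eigenvalues in an anisotropic
plasma. On the lattice, Goswami, Bala and Kaczmarek~\cite{GBK} observed enhanced
screening at second order in the chemical potential.

These works establish a trend at selected parameter values. For the width
criterion the trend is not automatic, because the string part of the imaginary
potential \emph{decreases} in magnitude when the Debye mass grows. A weakening of
the imaginary potential with chemical potential is also seen in~\cite{Nilima}. We
know of no earlier proof that the loss of binding outweighs this effect. Here we
give such a proof for all nodeless states, and we show that the statement can be
false for a radially excited state. Several tools are borrowed: Wronskian
comparison of wave functions (see Quigg and Rosner~\cite{QR}), a convexity lemma
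of Baumgartner, Grosse and Martin~\cite{BGM}, and the envelope bound of Hall and
Katatbeh~\cite{HK}. Their short proofs are included where they are needed.

Section II describes the complex potential, and Section III the Debye mass and
the two criteria. Section IV treats the binding energy and Section V the thermal
width. The mass spectra are considered in Section VI. Section VII discusses the
results and Section VIII concludes.

\section{Complex form of the medium-modified Cornell potential}
We write $m$ for the Debye mass, $m_Q$ for the heavy quark mass, and
\begin{equation}
x=mr,\qquad \beta=\frac{2\sigma}{m^2}.
\end{equation}
The coupling $\alpha$ and the string tension $\sigma$ are arbitrary positive
numbers. The Fourier transform of $-\alpha/r+\sigma r$ is multiplied by
$\varepsilon^{-1}(k)=k^2/(k^2+m^2)-i\pi Tm^2k/(k^2+m^2)^2$. This
gives~\cite{ACP,TKP,THM}
\begin{equation}\label{V}
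V=V_\infty+W(r)-iT\,w(r),
\end{equation}
where
\begin{equation}
V_\infty=(\beta-\alpha)m,\qquad
W=-\frac{\alpha e^{-x}+\beta(1-e^{-x})}{r},\qquad
w=\alpha\,\phi(x)+\beta\,\chi(x),
\end{equation}
\begin{equation}
\phi(x)=2\int_0^\infty\frac{z\,dz}{(1+z^2)^2}\Big[1-\frac{\sin zx}{zx}\Big],\qquad
\chi(x)=2\int_0^\infty\frac{dz}{z(1+z^2)^2}\Big[1-\frac{\sin zx}{zx}\Big].
\end{equation}
The real part of Eq.~(\ref{V}) is the potential of~\cite{SLA}. It tends to the
Cornell potential as $m\to0$.

We shall often use Chebyshev's inequality: under any probability distribution on
the half line, two functions that are monotone in the same sense have
non-negative covariance, and two that are monotone in opposite senses have
non-positive covariance.

Let $\zeta=1-\phi$. The three-dimensional Fourier transforms of $e^{-x}$ and
$x^{-2}$ are $8\pi/(1+z^2)^2$ and $2\pi^2/z$. Hence
\begin{equation}
\zeta(x)=\frac1{4\pi}\int d^3y\;\frac{e^{-|\mathbf x-\mathbf y|}}{y^2}.
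\end{equation}
A convolution of two positive, radially decreasing functions is radially
decreasing. Differentiation under the integral gives $|\zeta'|\le\zeta$. Since
$\zeta(0)=1$,
\begin{equation}\label{zeta}
0\le-\zeta'\le\zeta,\qquad e^{-x}\le\zeta\le1 .
\end{equation}
In particular $\phi$ increases from 0 to 1. Next, $\nabla^2\chi=\zeta$ and
$\chi(0)=0$, so that $\chi'>0$ and
\begin{equation}\label{chi}
\frac{\chi(x)}{x^2}=\int_0^1 s(1-s)\,\zeta(sx)\,ds .
\end{equation}
Thus $\chi/x^2$ is decreasing and at most $1/6$. At fixed $r$,
\begin{equation}\label{dw}
m\,\partial_m w=\alpha x\phi'-\beta q,\qquad
q\equiv2\chi-x\chi'=x^3\int_0^1s^2(1-s)\,|\zeta'(sx)|\,ds .
\end{equation}
The term $-\beta q$ is the weakening mentioned in the Introduction. To bound it,
use $|\zeta'|\le\zeta$ and apply Chebyshev's inequality to $s$ and $\zeta(sx)$
with the weight $6s(1-s)$, whose mean is $1/2$. Together with $\chi'>0$ this
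gives
\begin{equation}\label{q}
0\le q(x)\le\min\Big(2,\frac x2\Big)\,\chi(x).
\end{equation}

\section{Debye mass and dissociation criteria at finite $\mu_b$}
The quasi-particle Debye mass of~\cite{SLA} has the form
\begin{equation}\label{mD}
m^2(T,\mu_b)=m_0^2(T)+b(T)\,\mu_b^2,\qquad
m_0^2=T^2\Big(\frac{N_c}{3}Q_g^2+\frac{N_f}{6}Q_q^2\Big),\qquad
b=\frac{Q_q^2}{18\pi^2},
\end{equation}
where $Q_g(T)$ and $Q_q(T)$ are the effective charges. If every flavor carries
the chemical potential $\mu_b/3$, then $b$ is multiplied by $N_f$. We need only
that $m_0$, $b$, $\alpha$ and $\sigma$ are positive continuous functions of $T$,
and that $\mu_b\ge0$ enters through $m$ alone. The choice of equation of state is
therefore immaterial.

Let $E>0$ be the binding energy of an eigenstate of $-\nabla^2/m_Q+W$, and let
$\av{\cdot}$ denote the average in this exact eigenstate. To first order in
${\rm Im}\,V$ its width is $\Gamma=2T\av w$. The state is called dissociated when
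$\cR\ge1$, where
\begin{equation}\label{crit}
\cR=\frac{cT}{E}\quad\text{(thermal-energy criterion)},\qquad
\cR=\frac{\Gamma}{2E}\quad\text{(width criterion)}.
\end{equation}
The values used in~\cite{SLA} are $c=1$ and $c=3$. Constant factors in
Eq.~(\ref{crit}) do not affect the monotonicity results. We define $T_D(\mu_b)$
as the lowest $T\ge T_c$ at which $\cR\ge1$.

Suppose that a state has the following property.
\begin{quote}
(P) At each fixed $T$, $\cR$ increases strictly from 0 to $\infty$ as $m$ goes
from 0 to $\infty$.
\end{quote}
Then there is a unique critical Debye mass $m_*(T)$, and the state is dissociated
exactly when
\begin{equation}\label{mustar}
\mu_b^2\ge\frac{m_*^2(T)-m_0^2(T)}{b(T)} .
\end{equation}
Further, let $T_c<T_D(\mu_1)<\infty$ and $\mu_2>\mu_1$. By (P), $\cR>1$ at the
point $(T_D(\mu_1),\mu_2)$. By continuity this remains true at slightly lower
temperature. Hence
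\begin{equation}\label{TD}
T_D(\mu_2)<T_D(\mu_1).
\end{equation}
It remains to decide when (P) holds.

\section{Binding energy and dissociation temperature from the full potential}
\subsection{Dependence of the levels on the Debye mass}
In the variable $x$, the normalized reduced radial function obeys
\begin{equation}\label{rad}
-u''+\Big[\frac{\ell(\ell+1)}{x^2}-\frac{Z(x)}{x}\Big]u=-\kappa^2u,\qquad
Z=Ae^{-x}+B(1-e^{-x}),
\end{equation}
with $A=m_Q\alpha/m$, $B=m_Q\beta/m$ and $\kappa^2=m_QE/m^2$. A state with $n_r$
nodes has principal number $n=n_r+\ell+1$. Because of the Coulomb tail, every
level exists for all $m$. Each level is simple and isolated within its partial
wave, so it depends smoothly on the parameters, and its eigenfunction decays
exponentially~\cite{RS}.

Define $h(x)=(1-e^{-x})/x=\int_0^1e^{-sx}ds$. At fixed $r$,
\begin{equation}\label{D}
m\,\partial_mW=\frac{m^2}{m_Q}D(x),\qquad D=Ae^{-x}+B\,(2h-e^{-x}).
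\end{equation}
The function $D$ is positive because $h>e^{-x}$. It is strictly decreasing
because $-2h'=2\int_0^1se^{-sx}ds>e^{-x}$. Adding the derivative of $V_\infty$,
we also get
\begin{equation}\label{dReV}
m\,\partial_m{\rm Re}\,V=\frac{m^2}{m_Q}\,[D(x)-D(0)]<0 .
\end{equation}
The Hellmann--Feynman and virial theorems give
\begin{equation}\label{HF}
\eta\equiv-\frac{d\ln E}{d\ln m}=\frac{\av D}{\kappa^2}>0,\qquad
2\kappa^2=\av{Z/x+Z'},\qquad K=\kappa^2-\av{Z'},
\end{equation}
where $K$ is the mean kinetic energy in Eq.~(\ref{rad}), including the
centrifugal term.

By Eq.~(\ref{dReV}), $V_\infty-E$ lies below the corresponding level of the
Cornell potential. Since $V_\infty\to\infty$ as $m\to0$, we have $E\to\infty$ in
that limit. For large $m$ we have $A\le e/8$, so that $Ae^{-x}/x\le1/(8x^2)$. By
Hardy's inequality this term is then dominated by half of the kinetic energy. The
other half gives $\kappa^2\le B^2/2$, that is, $E\le m_Q\beta^2/2\to0$. We have
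obtained:

\medskip\noindent\textbf{Result 1.} \emph{The binding energy of every state
decreases strictly with $\mu_b$. With the thermal-energy criterion, property (P)
and Eqs.~(\ref{mustar}) and (\ref{TD}) hold for every state.}

\subsection{Location of the critical Debye mass}
The formula used in~\cite{SLA} is $E_n^C=m_Q\sigma^2/(n^2m^4)$, which
corresponds to $Z\equiv B$. Since $Z$ lies between $A$ and $B$, we have $E<E^C_n$
for $\beta>\alpha$ and $E>E_n^C$ for $\beta<\alpha$. At $\beta=\alpha$ the
potential is Coulombic and $E=m_Q\alpha^2/(4n^2)$. A much better estimate is given
by the elementary function
\begin{equation}\label{env}
\cE_n(m)=\max_{r>0}\Big[\frac{\alpha e^{-mr}}{r}
+\frac{2\sigma}{m^2}\,\frac{1-e^{-mr}}{r}-\frac{n^2}{m_Qr^2}\Big],
\end{equation}
which is strictly decreasing in $m$ by Eq.~(\ref{D}).

For $\beta\ge\alpha$ the function $Z$ is concave and lies below its tangent at
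any point $x_0$. Replacing $Z$ by the tangent gives a shifted Coulomb problem, so
\begin{equation}\label{up}
\kappa^2\le Z'(x_0)+\frac{[Z(x_0)-x_0Z'(x_0)]^2}{4n^2}.
\end{equation}
At the maximum of $Z/x-n^2/x^2$ one has $Z-x_0Z'=2n^2/x_0$, and Eq.~(\ref{up})
becomes $E\le\cE_n(m)$. This is the one-sided bound of Hall and
Katatbeh~\cite{HK}.

We now show that, for nodeless states, the same function also bounds $E$ from
below. The trial function $x^ne^{-nx/x_0}$ gives
\begin{equation}\label{low}
\kappa^2\ge\frac{Af+B(1-f)}{x_0}-\frac{n^2}{x_0^2},\qquad
f=\Big(1+\frac{x_0}{2n}\Big)^{-2n}.
\end{equation}
Put $\gamma=1+1/(8n)$. Clearly $f\ge e^{-x_0}\ge e^{-\gamma x_0}$. We claim that
also
\begin{equation}\label{fineq}
1-f\ge\gamma^{-2}\,(1-e^{-\gamma x_0}).
\end{equation}
This says that $S(x_0)=\gamma^2f-e^{-\gamma x_0}$ never exceeds
$S(0)=\gamma^2-1$. We have $S(\infty)=0$. At a stationary point,
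$\gamma^2f=\gamma e^{-\gamma x_0}(1+x_0/2n)$, and therefore
\begin{equation}
S=\frac{1}{2n}\Big(\frac14+\gamma x_0\Big)e^{-\gamma x_0}
\le\frac{e^{-3/4}}{2n}<\frac1{4n}<\gamma^2-1 .
\end{equation}
This proves Eq.~(\ref{fineq}). Inserting both inequalities in Eq.~(\ref{low})
with $x_0=mr$, and maximizing over $r$, gives $E(m)\ge\cE_n(\gamma m)$.

Finally, if $cT\ge m_Q\alpha^2/(4n^2)$, Result 1 shows that $\beta\ge\alpha$ at
$m=m_*$. Hence $\cE_n(\gamma m_*)\le cT\le\cE_n(m_*)$, and we have:

\medskip\noindent\textbf{Result 2.} \emph{Let $cT\ge m_Q\alpha^2/(4n^2)$, and
define $\bar m$ by $\cE_n(\bar m)=cT$. With the thermal-energy criterion, every
nodeless state satisfies}
\begin{equation}\label{encl}
\frac{8n}{8n+1}\,\bar m\le m_*\le\bar m .
\end{equation}
\emph{The estimate $16n\,\bar m/(16n+1)$ therefore has relative error at most
$1/(16n+1)$.}

\section{Thermal width and dissociation temperature}
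In Subsections A--C the state is nodeless, so $u>0$ and $n=\ell+1$. We write
$X_j=\av{x^j}$ and
\begin{equation}
\tau=\min\Big(2,\frac{X_3}{2X_2}\Big).
\end{equation}
The plan is to show that the logarithmic rate at which $\Gamma$ can fall is less
than $\tau$, while the rate $\eta$ at which $E$ falls is at least $\tau$.

\subsection{Rate of change of the width}
Take $m_1<m_2$ and regard the two eigenfunctions as functions of $r$. Their
Wronskian $J=u_1u_2'-u_1'u_2$ vanishes at $0$ and $\infty$, and
\begin{equation}
J'=m_Q\,u_1u_2\,[W_2-W_1+E_2-E_1].
\end{equation}
The bracket is strictly decreasing in $r$ by Eq.~(\ref{D}). So $J'$ is first
positive and then negative, $J>0$, and $u_2/u_1$ is increasing. By Chebyshev's
inequality, the average of any fixed increasing function of $r$ grows with $m$.

Since $w$ increases with $r$, the change of the wave function can only raise
$\av w$. Equation~(\ref{dw}) then gives $m\,d\av w/dm\ge-\beta\av q$. Chebyshev's
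inequality for $x$ and $\chi/x^2$, with weight $x^2u^2$, gives
$\av{x\chi}\le(X_3/X_2)\av\chi$. With Eq.~(\ref{q}) we find
$\beta\av q\le\tau\beta\av\chi<\tau\av w$. Hence, at fixed $T$,
\begin{equation}\label{key}
\frac{d\ln(\Gamma/E)}{d\ln m}>\eta-\tau .
\end{equation}

\subsection{Shape of the nodeless wave function}
Write $u=x^nR$ and $p=-R'/R$. Equation~(\ref{rad}) takes either of the forms
\begin{equation}\label{ric}
(x^{2n}R')'=x^{2n}\Big(\kappa^2-\frac Zx\Big)R,\qquad
p'=p^2-\kappa^2+\frac{Z-2np}{x}.
\end{equation}
The function $Z/x=Ae^{-x}/x+Bh$ decreases from $\infty$ to 0. So $x^{2n}R'$,
which vanishes at both ends, first decreases and then increases. Thus $p>0$.

The next step is the lemma of~\cite{BGM}. Fix $x_0>0$, put $a=p(x_0)$ and
$u_a=x^ne^{-ax}$, and consider
\begin{equation}
J=uu_a'-u'u_a=uu_a\,(p-a),\qquad
J'=\frac{uu_a}{x}\,\big[Z-2na+(a^2-\kappa^2)x\big].
\end{equation}
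Since $J$ vanishes at $0$, $x_0$ and $\infty$, the bracket has a zero on each
side of $x_0$. Its second derivative is $(A-B)e^{-x}$, so at $x_0$ it has the
sign of $B-A$. But $J'(x_0)=uu_a\,p'(x_0)$. Therefore $p$ is increasing for
$B>A$, constant for $B=A$, and decreasing for $B<A$. In the last case $p$ has a
non-negative limit at infinity, which equals $\kappa$ by Eq.~(\ref{ric}). In
summary,
\begin{equation}\label{shape}
p\ \text{is non-decreasing if }B\ge A,\qquad p\ge\kappa\ \text{ if }B<A .
\end{equation}
Since $(u^2)'=2(n/x-p)u^2$, an integration by parts also gives, for $j,s\ge0$,
\begin{equation}\label{ibp}
(2n+j)\av{x^{j-1}e^{-sx}}=\av{(2p+s)\,x^je^{-sx}} .
\end{equation}
Below we write $\Phi(s)=\av{e^{-sx}}$ and $\Phi=\Phi(1)$.

\subsection{Proof that $\eta\ge\tau$}
\noindent\emph{Case $B\ge A$.} Put $t=X_3/[(2n+3)X_2]$, so that
$\tau\le(2n+3)t/2$. Equation~(\ref{ibp}) with $j=3$, $s=0$ says that the mean of
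$2p$ with weight $x^3u^2$ is $1/t$. For $j=0,1$ the function $x^{j-3}e^{-sx}$
decreases, while $p$ is non-decreasing. Chebyshev's inequality gives
$\av{2p\,x^je^{-sx}}\le t^{-1}\av{x^je^{-sx}}$, and so
\begin{equation}\label{mom}
(2n+j)\av{x^{j-1}e^{-sx}}\le(s+1/t)\,\av{x^je^{-sx}},\qquad j=0,1 .
\end{equation}
The choice $j=0$, $s=1$ yields
\begin{equation}\label{b1}
\av{e^{-x}/x}-\Phi\le\frac{\Phi}{2nt}.
\end{equation}
The choice $j=1$ says that $(1+st)^{2n+1}\Phi(s)$ is non-increasing in $s$. Hence
\begin{equation}\label{b2}
\theta\equiv\frac{\av h}{\Phi}\ge\int_0^1\Big(\frac{1+t}{1+st}\Big)^{2n+1}ds
=(1+t)\,\frac{(1+t)^{2n}-1}{2nt}\ge1+\Big(n+\frac12\Big)t\ge1+\frac{3\tau}{5}.
\end{equation}
The last two steps use the binomial theorem and $(2n+1)/(2n+3)\ge3/5$. From
Eqs.~(\ref{D}) and (\ref{HF}),
\begin{equation}
2\kappa^2(\eta-\tau)=A\Big[2\Phi-\tau\big(\av{e^{-x}/x}-\Phi\big)\Big]
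+B\,\Phi\,\Big[(4-\tau)\theta-2-\tau\Big].
\end{equation}
By Eq.~(\ref{b1}) the first bracket is at least
$\Phi\,[2-(2n+3)/(4n)]\ge3\Phi/4$. By Eq.~(\ref{b2}) the second is at least
$2+2\tau/5-3\tau^2/5$, which is at least $2/5$ for $0\le\tau\le2$. Thus
$\eta>\tau$.

\medskip\noindent\emph{Case $B<A$.} Since $\tau\le2$, we may assume $\eta<2$. Now
put $t=1/(2\kappa)$. Equation~(\ref{ibp}) with $j=3$, $s=0$ and $p\ge\kappa$
gives
\begin{equation}\label{tau2}
\tau\le\min\big(2,\ (2n+3)t/2\big).
\end{equation}
Let $C=(A-B)\Phi>0$. Then
\begin{equation}\label{C}
\av D=C+2B\av h,\qquad \av Z=C+B,\qquad K=\kappa^2+C .
\end{equation}
The assumption $\eta<2$ implies $C<2\kappa^2$, so $K<3\kappa^2$. The lowest
Coulomb level in this partial wave gives $K-aX_{-1}\ge-a^2/(4n^2)$ for all $a>0$,
that is, $K\ge n^2X_{-1}^2$. Therefore $X_{-1}<\sqrt3\,\kappa/n$.

An integration by parts gives $\av{xp'}=\av{2xp^2-(2n+1)p}$. The second form of
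Eq.~(\ref{ric}) then yields $\av Z=\av{xp^2+\kappa^2x-p}$. We complete the
square, using $\av{2xp}=2n+1$ from Eq.~(\ref{ibp}):
\begin{equation}\label{Zlow}
\av Z=2n\kappa-\frac{X_{-1}}4+\Big\langle x\Big(p-\kappa-\frac1{2x}\Big)^2\Big\rangle
>\Big(2n-\frac{\sqrt3}{4n}\Big)\kappa>\frac32\,n\kappa .
\end{equation}
Because $p\ge\kappa$, the density $u^2$ equals $x^{2n}e^{-2\kappa x}$ times a
decreasing function. As $h$ also decreases, Chebyshev's inequality gives
\begin{equation}\label{hlow}
\av h\ge\int_0^1\frac{ds}{(1+st)^{2n+1}}=\frac{1-(1+t)^{-2n}}{2nt}.
\end{equation}
Equation~(\ref{C}) shows that $\av D\ge\av Z\min(1,2\av h)$. With
Eqs.~(\ref{Zlow}) and (\ref{hlow}),
\begin{equation}
\eta\ge\min\Big(3nt,\ 3\big[1-(1+t)^{-2n}\big]\Big).
\end{equation}
The first entry exceeds $(2n+3)t/2$. The second is increasing and concave in $t$
and vanishes at $t=0$. It exceeds 2 at $t_0=4/(2n+3)$, because
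$(1+t_0)^{2n}>3$. Indeed this power is $3.24$ for $n=1$, and it is at least
$1+8n/(2n+3)>3$ for $n\ge2$. So both entries are at least the right-hand side of
Eq.~(\ref{tau2}), and $\eta\ge\tau$.

\medskip
By Eq.~(\ref{key}), $\Gamma/E$ is strictly increasing for all $m$. For the limits
we use Eqs.~(\ref{zeta}) and (\ref{chi}), which give
\begin{equation}
\alpha\av{\phi(mr)}\le\av w\le\alpha+\frac\sigma3\av{r^2}.
\end{equation}
Both outer expressions increase with $m$, by Subsection A. Hence $\av w$ stays
bounded as $m\to0$, where $E\to\infty$. It stays away from zero as $m\to\infty$,
where $E\to0$. This proves the main result.

\medskip\noindent\textbf{Result 3.} \emph{For every nodeless state and all
$m_Q,\alpha,\sigma,T>0$, the ratio $\Gamma/E$ increases strictly from 0 to
$\infty$ with the Debye mass. Hence Eqs.~(\ref{mustar}) and (\ref{TD}) hold with
the width criterion, and $T_D$ decreases strictly with $\mu_b$.}

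\subsection{Failure for a radially excited state}
We now consider the 2P state ($n_r=1$, $\ell=1$), with $m_Q$, $\alpha$ and $T$
fixed and $\sigma\to0$. The mechanism is Zel'dovich level rearrangement, reviewed
in~\cite{Zel}. As $m$ grows, a compact level of the Yukawa well rises through the
extended Coulomb levels. The second level is then compact over a short range of
$m$, and its width drops.

Write the operator in Eq.~(\ref{rad}) as $H=H_B-GY$, where
\begin{equation}
H_B=-\frac{d^2}{dx^2}+\frac2{x^2}-\frac Bx,\qquad Y=\frac{e^{-x}}x,\qquad G=A-B .
\end{equation}
The lowest levels of $H_B$ are $-\epsilon$ and $-4\epsilon/9$, with
$\epsilon=B^2/16$. Its normalized ground state is
$v\propto B^{5/2}x^2e^{-Bx/4}$, so $\|Yv\|=O(B^{5/2})$.

\emph{Resolvent bounds.} Let $H_0$ be $H_B$ at $B=0$. The Hardy inequality and
the P-wave Rellich inequality, $\|x^{-2}u\|\le\frac45\|H_0u\|$, show that
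$x^{-1}H_0^{-1}x^{-1}$ and $H_0^{-1}x^{-2}$ are bounded. Let
$N_\rho=(H_B+\rho\epsilon)^{-1}$, with $\rho>4/9$ and $\rho\neq1$. The norm
$\|x^{-2}N_\rho\|$ is finite by the Rellich inequality, and it is independent of
$B$ by scaling. On the orthogonal complement of $v$ it is bounded by an absolute
constant $C_0$ for $1/2\le\rho<1$. Since $xY^{1/2}$ and $x^2Y^{1/2}$ are bounded
functions, at fixed $\rho$ we have, in norm,
\begin{equation}\label{BS}
Y^{1/2}(N_\rho-H_0^{-1})Y^{1/2}
=Y^{1/2}N_\rho\Big(\frac Bx-\rho\epsilon\Big)H_0^{-1}Y^{1/2}=O(B).
\end{equation}

\emph{Counting the levels.} The two largest eigenvalues of the compact operator
$Y^{1/2}H_0^{-1}Y^{1/2}$ are $1/A_1>1/A_2$, where $A_1$ and $A_2$ are the first
two critical P-wave couplings of the Yukawa potential. Choose $m_-<m_+$ with
$A(m_+)<A_1<A(m_-)<A_2$. The ratio $m_+/m_-$ can be as close to 1 as we wish.

By the Birman--Schwinger principle, the number of levels that cross
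$-\rho\epsilon$ as the Yukawa coupling grows from 0 to $G$ equals the number of
eigenvalues of $Y^{1/2}N_\rho Y^{1/2}$ above $1/G$. By Eq.~(\ref{BS}), for small
$\sigma$ this number is 1 at $m_-$ and 0 at $m_+$. Write the 2P level as
$-\rho(m)\epsilon$, and fix $0<\delta<1/2$. It follows that $\rho(m_-)\to1$, that
at $m_-$ no other level lies in $(-2\epsilon,-\epsilon/2)$, and that
$\rho(m_+)\le1-\delta$. By continuity, $\rho(m')=1-\delta$ for some
$m'\in(m_-,m_+]$.

\emph{Width at $m_-$.} Here $\|(H+\epsilon)v\|=O(B^{5/2})=o(\epsilon)$, and the
rest of the spectrum is at distance at least $\epsilon/2$ from $-\epsilon$. So
the 2P eigenfunction approaches $v$ in norm. Since $v$ spreads to infinity,
$\av\phi\to1$ and $\av w\ge\alpha-o(1)$.

\emph{Width at $m'$.} Here $u=GN_{1-\delta}Yu$. Separating the component along
$v$,
\begin{equation}
1=\|u\|\le\frac{A_2\|Yv\|}{\delta\,\epsilon}+A_2C_0\,\|xe^{-x}u\| .
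\end{equation}
The first term is $O(B^{1/2})$. For small $\sigma$, Eq.~(\ref{zeta}) therefore
gives
\begin{equation}
1-\av\phi\ge\av{e^{-x}}\ge\av{x^2e^{-2x}}\ge c_0\equiv(2A_2C_0)^{-2},
\end{equation}
where $c_0$ does not depend on $\delta$ or $m_\pm$. Multiplying Eq.~(\ref{rad})
by $xu$ and integrating gives $\kappa^2X_1\le\av Z\le A$, so $X_1=O(B^{-2})$.
From $1-\sin y/y\le2y^{1/4}$ we get $\chi\le{\rm const}\cdot x^{1/4}$, and hence
$\beta\av\chi=O(B^{1/2})$. Thus $\av w\le\alpha(1-c_0)+o(1)$.

Since $E=\rho(m)\,m_Q\sigma^2/(4m^4)$, we conclude that
\begin{equation}
\limsup_{\sigma\to0}\frac{(\Gamma/E)(m')}{(\Gamma/E)(m_-)}
\le\frac{1-c_0}{1-\delta}\Big(\frac{m_+}{m_-}\Big)^4 .
\end{equation}
The right-hand side is below 1 when $\delta$ and $m_+/m_--1$ are small. As
$m'>m_-$, this proves:

\medskip\noindent\textbf{Result 4.} \emph{For any $m_Q,\alpha>0$ and all
sufficiently small $\sigma>0$, the ratio $\Gamma/E$ of the 2P state is not an
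increasing function of the Debye mass.}

\section{Dependence of the mass spectra on $\mu_b$}
The mass of a state is $2m_Q$ plus the eigenvalue of
$-\nabla^2/m_Q+{\rm Re}\,V$. By Eq.~(\ref{dReV}),
\begin{equation}
M=2m_Q+V_\infty-E,\qquad \frac{dM}{dm}=\frac{m}{m_Q}\,\av{D(x)-D(0)}<0 .
\end{equation}
So the mass of every state decreases strictly with $\mu_b$ and lies below its
value in the Cornell potential. The same trend was found in~\cite{SLA} from the
expression $2m_Q+E_n^C$, which is not the eigenvalue of this Hamiltonian. In the
full problem the trend arises because the threshold $V_\infty$ falls faster than
the binding energy.

\section{Results and Discussion}
Results 1 and 3 extend the finding of~\cite{SLA} from the Coulomb tail and three
values of $\mu_b$ to the full potential and all $\mu_b$. With the thermal-energy
criterion every state is covered. With the width criterion the states covered
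include $J/\psi$, $\Upsilon$, $\chi_c(1P)$ and $\chi_b(1P)$. At a given
temperature, none of these can be restored by raising the density once it has
dissociated. Result 4 shows that this does not follow from stronger screening
alone, since it can fail for the same potential in an excited state.

Table~\ref{tab} shows the error of the Coulomb-tail formula for one
representative set of parameters. Its entries follow by substituting the listed
$x_0$ in Eqs.~(\ref{low}) and (\ref{up}). The tail formula is too large by more
than a factor of 2 for $J/\psi$ and more than a factor of 4 for $\Upsilon$.

\begin{table}[h]
\caption{Binding energies in GeV for $m=0.5$ GeV, $\sigma=0.184$ GeV$^2$,
$\alpha=0.4$, $m_c=1.5$ GeV and $m_b=4.5$ GeV. The lower bound applies to
nodeless states only.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
State & $x_0$ & Lower bound & Upper bound & Coulomb tail $E_n^C$\\ \hline
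$J/\psi$ & 1 & 0.331 & 0.373 & 0.813\\ \hline
$\chi_c(1P)$ & 2.4 & 0.156 & 0.171 & 0.203\\ \hline
$\psi'$ & 2.4 & -- & 0.171 & 0.203\\ \hline
$\Upsilon$ & 0.46 & 0.567 & 0.602 & 2.438\\ \hline
$\chi_b(1P)$ & 1.2 & 0.302 & 0.325 & 0.609\\ \hline
$\Upsilon'$ & 1.2 & -- & 0.325 & 0.609\\ \hline
\end{tabular}
\end{table}

The sign of the resulting error in $T_D$ is also fixed. If
$E_n^C=cT>m_Q\alpha^2/(4n^2)$, then $\beta>\alpha$ and $E<cT$, so the state has
already dissociated. We read Tables I and II of~\cite{SLA} in units of
$T_c=197$ MeV and use the quark masses above. The condition then holds for every
entry when $\alpha\le0.6$; the most restrictive entry is $\Upsilon$ at
$2.093\,T_c$. For such $\alpha$, all those temperatures exceed the ones of the
full potential. Equations~(\ref{encl}) and (\ref{mustar}) give instead a band
that is guaranteed to contain the dissociation line. The error in $m_*$ is below
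$6\%$ for 1S states and below $3.1\%$ for 1P states.

The monotonicity also limits how fast $T_D$ can fall. Suppose $\alpha$ and
$\sigma$ do not depend on $T$. In the cases covered by Results 1 and 3,
$\cR=T\,F(m)$ with $F$ increasing. Along the line $\cR=1$ the temperature falls
with $\mu_b$, so the Debye mass must rise:
\begin{equation}
m\big(T_D(\mu_b),\mu_b\big)>m\big(T_D(0),0\big)
\end{equation}
for $\mu_b>0$, as long as $T_D(\mu_b)>T_c$. For example, take a fixed coupling,
unit fugacities, and three flavors each carrying $\mu_b/3$. Then
$m^2\propto T^2+\mu_b^2/(9\pi^2)$, and
\begin{equation}
T_D^2(0)-\frac{\mu_b^2}{9\pi^2}<T_D^2(\mu_b)<T_D^2(0).
\end{equation}
This window is the same for both criteria and does not involve $m_Q$, $\alpha$ or
$\sigma$. If $T_D(0)=300$ MeV, then at $\mu_b=600$ MeV the dissociation
temperature lies between 293 and 300 MeV. This is in line with the weak
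dependence reported in~\cite{SLA,Nilima}.

\section{Conclusions and outlook}
For the complete medium-modified Cornell potential, we have proved that the
binding energy and mass of every quarkonium state decrease with $\mu_b$. The
dissociation temperature decreases for every state under the thermal-energy
criterion, and for every nodeless state under the width criterion. The
monotonicity of $\Gamma/E$ behind the last statement fails for the 2P state at
small string tension.

These are statements about the potential model, with the width taken to first
order and with $\mu_b$ entering only through the Debye mass. We have not settled
the width criterion for the 2S states, nor for the 2P states at the physical
string tension. It would also be useful to extend the argument to the complex
eigenvalues studied in~\cite{Haque}, and to a coupling $\alpha$ that runs with
$\mu_b$ as in~\cite{Nilima}. Both questions are relevant to the baryon-rich
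matter to be studied at FAIR.

\subsection*{Data Availability}
No data were generated. All numbers follow from the formulas in the text or from
the cited tables.

\end{document}
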